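\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\newcommand{\tnu}{\overline{\nu}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On the Pareto limit of subordinators at small times:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bar-Lev, L\"opker and Stadje showed that for a driftless subordinator $(Y_t)$ every nondegenerate weak limit of $Y_t^{-t}$, as $t\to0$, is a Pareto law. They characterized the convergence through the Laplace exponent, the L\'evy tail, and the distribution function and density of $Y_1$. We give a short, self-contained proof of the whole theorem. Its core is a cycle of three one-line inequalities, which takes the place of all the Abelian and Tauberian arguments.
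\end{abstract}

\section{Introduction}

Let $Y_t$, $t>0$, be positive random variables with Laplace transforms $\psi_t(s)=\EE(e^{-sY_t})$, and write $\dto$ for weak convergence. Bar-Lev and Enis \cite{BE} found that the limit of $Y_t^{-t}$ as $t\to0$ can be read off from $\psi_t$. We include a proof, based on their idea of mixing exponential distributions.

\begin{proposition}[see \cite{BE}]\label{mix}
Let $F^*$ be the distribution function of a positive random variable $Y^*$. As $t\to0$, the convergence $Y_t^{-t}\dto Y^*$ is equivalent to $\psi_t(u^{1/t})\to1-F^*(u)$ at every continuity point $u>0$ of $F^*$.
\end{proposition}

\begin{proof}
Let $\xi$ be a standard exponential variable independent of $Y_t$. Then
\[
\PP(\xi^tY_t^{-t}>u)=\PP(\xi>u^{1/t}Y_t)=\psi_t(u^{1/t}),
\]
so the second condition says that $\xi^tY_t^{-t}\dto Y^*$. Since $\xi^{\pm t}\to1$ almost surely, Slutsky's lemma allows us to insert or remove the factor $\xi^t$.
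\end{proof}

Our subject is the case of a driftless subordinator. Bar-Lev and Letac \cite{BL} obtained a Pareto limit when the L\'evy tail is asymptotic to $\gamma\log(1/x)$ at zero. Bar-Lev, L\"opker and Stadje \cite[Theorem 3.1]{BLS} proved that no other nondegenerate limit occurs, and gave the list of criteria restated in Theorem~\ref{main} below. Kella and L\"opker \cite{KL} use that theorem to derive convergence to an extremal process, and Maller and Schindler \cite{MS} prove related functional limit theorems for slowly varying tails. We know of no proof of the full statement other than the one in \cite{BLS}.

Most of the work in that proof goes into comparing three functions: the Laplace exponent, the L\'evy tail and the distribution function of $Y_1$. Four implications are treated separately. Two come from two-sided bounds on the Laplace transform, one from splitting a Laplace integral and taking iterated limits, and the Tauberian passage from the exponent to the tail is quoted from \cite[Lemma 5.17(ii)]{Kyp}.

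Here we compare the distribution function with the L\'evy tail directly, using the fact that a subordinator which stays below $x$ has made no jump larger than $x$. This closes a cycle in which each of the three functions is bounded by the next. One-sided estimates then suffice, and all the implications follow together, with no Tauberian theorem and no regular variation.

The individual inequalities are not new. The bound \eqref{i2} and the choice of a squared logarithm are taken from the proof in \cite{BLS}, while \eqref{i1} and \eqref{i3} are standard estimates (see \cite[Chapter III]{Ber} and \cite{JP} for related bounds). The rescaling in \eqref{scale} and the step (S8)$\Rightarrow$(S6) also follow \cite{BLS}. What we add is the cyclic argument, and a treatment of the density that covers both directions of monotonicity at once.

Section~\ref{prelim} contains the comparison of the three functions, and Section~\ref{mainsec} completes the proof of the theorem. Sections~\ref{appl} and~\ref{gen} record two by-products, which the proof does not use.

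\section{Preliminary results}\label{prelim}

From now on $(Y_t)_{t\ge0}$ is a driftless subordinator with $Y_0=0$ and L\'evy measure $\nu$, so that
\[
\psi_t(s)=e^{-t\Phi(s)},\qquad \Phi(s)=\int_{(0,\infty)}(1-e^{-sz})\,\nu(\mathrm{d}z).
\]
As in \cite{BLS}, $Y_t$ is positive for $t>0$, which means that $\nu$ is infinite. Put $F(x)=\PP(Y_1\le x)$ and $\tnu(x)=\nu((x,\infty))$. The only further fact we need is that the number of jumps larger than $x$ in the time interval $[0,1]$ is Poisson with mean $\tnu(x)$ \cite[Theorem 19.2]{Sato}. Define
\[
A(x)=\tnu(x),\qquad B(x)=-\log F(x),\qquad C(x)=\Phi(1/x),\qquad \ell(x)=\log(1/x).
\]
In this section all asymptotic statements refer to $x\to0$.

\begin{proposition}\label{cycle}
If one of $A$, $B$, $C$ is $O(\ell)$, then the ratios $A/\ell$, $B/\ell$, $C/\ell$ have the same upper limit and the same lower limit.
\end{proposition}

\begin{proof}
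For all $x,y>0$,
\begin{align}
A(x)&\le B(x),\label{i1}\\
e^{-C(y)}&\le e^{-B(x)}+e^{-x/y},\label{i2}\\
C(x)&\le A(y)+\frac1x\int_0^yA(z)\dd z.\label{i3}
\end{align}
Indeed, $Y_1\le x$ excludes jumps larger than $x$ up to time $1$, so $F(x)\le e^{-\tnu(x)}$, which is \eqref{i1}. For \eqref{i2}, take expectations in $e^{-Y_1/y}\le 1_{\{Y_1\le x\}}+e^{-x/y}$. For \eqref{i3}, integrate $1-e^{-z/x}\le1_{\{z>y\}}+\min(z,y)/x$ with respect to $\nu(\mathrm{d}z)$.

Now take $y=x/\ell(x)^2$. This is an increasing bijection from $(0,1)$ onto $(0,\infty)$ with $\ell(y)\sim\ell(x)$. Hence, for any function $g$, the ratios $g(y)/\ell(x)$ and $g(x)/\ell(x)$ have the same upper limit and the same lower limit.

If $C=O(\ell)$, then $e^{-x/y}=e^{-\ell(x)^2}=o(e^{-C(y)})$, and \eqref{i2} gives
\begin{equation}\label{j2}
B(x)\le C(y)+o(1).
\end{equation}
If $A=O(\ell)$, then $\int_0^yA(z)\dd z=O(y\ell(y))=o(x)$, and \eqref{i3} gives
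\begin{equation}\label{j3}
C(x)\le A(y)+o(1).
\end{equation}
The property of being $O(\ell)$ therefore passes from $B$ to $A$ by \eqref{i1}, from $A$ to $C$ by \eqref{j3}, and from $C$ to $B$ by \eqref{j2}. So all three functions have it, and all three of these inequalities hold. Dividing them by $\ell(x)$ yields
\[
\limsup A/\ell\le\limsup B/\ell\le\limsup C/\ell\le\limsup A/\ell,
\]
and the same chain with $\liminf$.
\end{proof}

\section{The small-time limit theorem}\label{mainsec}

For $0<\gamma<\infty$, let $\mathcal P_\gamma$ be the Pareto law with distribution function $\Pi_\gamma(u)=(1-u^{-\gamma})1_{[1,\infty)}(u)$. We keep the labels of \cite{BLS} and set $-\log0=\infty$.

\begin{theorem}[see \cite{BLS}]\label{main}
For a positive, nondegenerate random variable $Y^*$ with distribution function $F^*$, these three conditions are equivalent:
\begin{enumerate}
\item[\textup{(S1)}] $Y_t^{-t}\dto Y^*$ as $t\to0$.
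\item[\textup{(S2)}] $t\Phi(u^{1/t})\to-\log(1-F^*(u))$ as $t\to0$, at every continuity point $u>0$ of $F^*$.
\item[\textup{(S3)}] There is a $\gamma>0$ such that $Y_t^{-t}\dto\mathcal P_\gamma$ as $t\to0$ and $F^*=\Pi_\gamma$.
\end{enumerate}
For each fixed $\gamma>0$, the next four conditions are also equivalent:
\begin{enumerate}
\item[\textup{(S4)}] $Y_t^{-t}\dto\mathcal P_\gamma$ as $t\to0$.
\item[\textup{(S5)}] $\Phi(s)/\log s\to\gamma$ as $s\to\infty$.
\item[\textup{(S6)}] $\log F(x)/\log x\to\gamma$ as $x\to0$.
\item[\textup{(S7)}] $\tnu(x)/\log x\to-\gamma$ as $x\to0$.
\end{enumerate}
Finally, suppose that $F(x)=\int_0^xf(z)\dd z$ for all small $x\ge0$. Then \textup{(S4)--(S7)} follow from
\begin{enumerate}
\item[\textup{(S8)}] $\log f(x)/\log x\to\gamma-1$ as $x\to0$,
\end{enumerate}
and they imply \textup{(S8)} if $f$ is monotone on some interval $(0,\delta)$.
\end{theorem}

\begin{proof}
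(S1)$\Leftrightarrow$(S2) is Proposition~\ref{mix} with $\psi_t=e^{-t\Phi}$, and (S3)$\Rightarrow$(S1) is trivial.

\smallskip
(S5)$\Rightarrow$(S4). For $0<u\le1$ we have $0\le t\Phi(u^{1/t})\le t\Phi(1)\to0$. For $u>1$,
\begin{equation}\label{scale}
t\Phi(u^{1/t})=\frac{\Phi(s)}{\log s}\,\log u,\qquad s=u^{1/t},
\end{equation}
and $s$ increases continuously to $\infty$ as $t$ decreases to $0$. Thus (S5) gives (S2) with $F^*=\Pi_\gamma$, and hence (S4).

\smallskip
(S1)$\Rightarrow$(S3) and (S4)$\Rightarrow$(S5). Assume (S1), and so (S2). Since $Y^*$ is nondegenerate, $0<F^*<1$ on an open interval, and we fix a continuity point $u$ there. At this point the limit in (S2) is positive and finite, so $u>1$. By \eqref{scale}, (S5) holds with
\[
\gamma=-\frac{\log(1-F^*(u))}{\log u}\in(0,\infty).
\]
The previous step gives $Y_t^{-t}\dto\mathcal P_\gamma$, so $F^*=\Pi_\gamma$. This is (S3). Applied to a Pareto variable $Y^*$, the same argument proves (S4)$\Rightarrow$(S5).

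\smallskip
(S5)$\Leftrightarrow$(S6)$\Leftrightarrow$(S7). These conditions say that $C/\ell$, $B/\ell$ and $A/\ell$, respectively, tend to $\gamma$. Apply Proposition~\ref{cycle}.

\smallskip
(S8)$\Rightarrow$(S6). For $0<\varepsilon<\gamma$ and small $z$ we have $z^{\gamma-1+\varepsilon}\le f(z)\le z^{\gamma-1-\varepsilon}$. Integration gives $x^{\gamma+\varepsilon}/(\gamma+\varepsilon)\le F(x)\le x^{\gamma-\varepsilon}/(\gamma-\varepsilon)$ for small $x$, and $\varepsilon$ is arbitrary.

\smallskip
(S6)$\Rightarrow$(S8) for monotone $f$. Fix $a\in(0,1)$. For small $x$, whichever the direction of monotonicity, $f(x)$ lies between the averages of $f$ over $(0,x)$ and over $(x,x^a)$. By (S6), $F(x)=x^{\gamma+o(1)}=o(F(x^a))$, so these averages are
\[
\frac{F(x)}{x}=x^{\gamma-1+o(1)}
\qquad\text{and}\qquad
\frac{F(x^a)-F(x)}{x^a-x}\sim\frac{F(x^a)}{x^a}=x^{a(\gamma-1)+o(1)}.
\]
Every limit point of $\log f(x)/\log x$ thus lies between $\gamma-1$ and $a(\gamma-1)$. Let $a\uparrow1$.
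\end{proof}

\begin{remark}
In \cite{BLS} the identification $F^*=\Pi_\gamma$ in (S3) is left implicit. We spell it out because $Y^*$ is prescribed. Also, nothing is lost by assuming that $\nu$ is infinite. For finite $\nu$ we have $\PP(Y_t=0)\to1$, the functions $A$, $B$, $C$ are bounded, and $F$ has an atom at $0$, so none of (S1)--(S8) can hold.
\end{remark}

\begin{remark}
The last step adapts the usual proof of the monotone density theorem \cite[Theorem 1.7.2]{BGT}. In \cite{BLS} the second average is taken over $(x,2x)$. For nonincreasing $f$ that choice calls for a lower bound on $F(2x)-F(x)$, which is not immediate from (S6). On the longer interval $(x,x^a)$ the subtracted term is negligible.
\end{remark}

\section{An application}\label{appl}

Proposition~\ref{cycle} also gives information when the limits in (S5)--(S7) do not exist.

\begin{example}
Let $\nu$ put mass $2^n$ at $x_n=\exp(-2^n)$ for $n\ge1$. For $x_{n+1}\le x<x_n$ we have $\tnu(x)=2^{n+1}-2$, while $\ell(x)$ ranges over $(2^n,2^{n+1}]$. So $A/\ell$ has lower limit $1$ and upper limit $2$. By Proposition~\ref{cycle},
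\[
\liminf_{x\to0}\frac{\log F(x)}{\log x}=1,\qquad
\limsup_{x\to0}\frac{\log F(x)}{\log x}=2,
\]
and by Theorem~\ref{main}, $Y_t^{-t}$ has no positive nondegenerate weak limit.
\end{example}

\section{A generalization}\label{gen}

Section 5 of \cite{BLS} treats scales $L$ other than the logarithm and gives a criterion in terms of $\Phi(1/x)/L(x)$. For powers of the logarithm, the cycle converts this into criteria on $\tnu$ and $F$.

\begin{proposition}
For every $p>0$, Proposition~\ref{cycle} remains true with $\ell$ replaced by $L=\ell^p$.
\end{proposition}

\begin{proof}
The map $x\mapsto y=x/L(x)^2$ is again an increasing bijection from $(0,1)$ onto $(0,\infty)$. As $x\to0$ we have $L(x)\to\infty$, $L(y)\sim L(x)$ and
\[
\int_0^yL(z)\dd z=y\int_0^1(\ell(y)+\ell(v))^p\dd v=O(yL(y)).
\]
These are the only properties of $\ell$ used in the proof of Proposition~\ref{cycle}.
\end{proof}

\end{document}
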